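\documentclass{amsart}
\usepackage{amssymb}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\G{{\mathbb G}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Zhat{\widehat{\Z}}
\def\Sym{{\mathcal S}}
\def\F{{\mathcal F}}
\def\calG{{\mathcal G}}
\def\Fbar{\overline{F}}
\def\kbar{\overline{k}}
\def\Xtilde{\widetilde{X}}
\def\sol{{\mathrm{sol}}}
\newcommand\res{\operatorname{res}}
\newcommand\tr{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Absolute Galois Groups and Arrangements of Rational Hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The absolute Galois group of a field $F$ acts on the profinite
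fundamental groupoid of the complement of every arrangement of
$F$-rational hyperplanes, and it commutes with linear maps. We prove
that these groupoids have no other symmetries when $F$ is a local field
of characteristic zero, or a field of rational functions in one variable
over such a field. For an arbitrary field of characteristic zero we
reduce the same statement to the maximal solvable extension. We then
extend the symmetries that preserve inertia to base points in the
smallest non-solvable extensions. The main ingredients are Smith theory
on limits of arrangements of fiber type, and the invariance of the
Nielsen classes in which two sections of a family of curves meet.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $F$ be a field of characteristic zero with absolute Galois group
$G_F$. A {\it linear variety} over $F$ is the complement $U$, in a
projective space $\P(V)$, of a finite non-empty set of hyperplanes, each
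of which is defined over $F$. A {\it linear map} between two of these
is a morphism induced by an $F$-linear map of vector spaces. For points
$x,y$ of $U$, write $\Pi(U;x,y)$ for the profinite set of \'etale paths
from $x$ to $y$ in $U_{\Fbar}$.

A {\it symmetry} over $F$ is a family $\sigma$ of homeomorphisms
$$
\sigma : \Pi(U;x,y) \to \Pi(U;x,y), \qquad x,y \in U(F),
$$
where $U$ runs through the linear varieties over $F$, which commutes
with composition of paths and with linear maps. The symmetries form a
profinite group $\Sym(F)$, and there is an evident homomorphism
$G_F \to \Sym(F)$.

Linear varieties are the fibers of the face maps between generic
Grassmannians. Refining them to arrangements of fiber type is the basic
step in Hain's construction of higher logarithms \cite{hain}, and the
periods of their fundamental groupoids are the multiple polylogarithms.
Behind this subject lies the expectation that the geometry of linear
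configurations accounts both for all mixed Tate objects over a field and
for all relations among them \cite{goncharov}. For number fields this
has recently been established by Kupers, Rudenko and Sierra \cite{krs2}.
In this paper we ask whether the same geometry accounts for the whole
absolute Galois group.

\begin{theorem}\label{main}
Suppose that $k$ is a field of characteristic zero whose absolute Galois
group is prosolvable, and that $F$ is either $k$ or the rational
function field $k(u)$. Then $G_F \to \Sym(F)$ is an isomorphism.
\end{theorem}

The theorem applies to all $p$-adic fields, and to $\Q_p(u)$, $\R(u)$
and $\C(u)$. For other fields we prove the following. Denote the maximal
solvable extension of $F$ by $F^\sol$, and restriction of symmetries to
a subfield by $\res$.

\begin{theorem}\label{general}
For every field $F$ of characteristic zero, $G_F\to \Sym(F)$ is
injective and $\Sym(F) = G_F\cdot \res \Sym(F^\sol)$.
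\end{theorem}

The method of proof cannot reach a non-solvable extension of the
constants. Our third result does this by a different method. Say that
$\sigma$ {\it preserves inertia} if, in the fundamental group of each
linear curve, it permutes the inertia subgroups at each puncture. This
is the condition which is customarily imposed on the
Grothendieck--Teichm\"uller group.

\begin{theorem}\label{minimal}
Suppose that $F$ has no proper extension of degree $<d$ and that $E$ is
an extension of degree $d$. If $\sigma \in \Sym(F)$ preserves inertia,
then there is $g\in G_F$ such that $g\sigma$ extends to all
$\Pi(U;x,y)$ with $U$ linear over $F$ and $x,y\in U(E)$, compatibly with
composition and with $F$-linear maps.
\end{theorem}

For example, one can take $F = \Q^\sol$ and adjoin a root of any
irreducible quintic. We have not been able to iterate Theorem
\ref{minimal}, and {\it we do not prove that $\Sym(\Q) = G_\Q$}. The
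missing step is described in Section \ref{conclusion}.

Theorem \ref{main} belongs to Grothendieck's program of describing
Galois groups by their actions on geometric fundamental groups. The
closest earlier result is that of Pop and Topaz \cite{pop-topaz}, which
refines Pop's solution \cite{pop} of the question of Ihara and
Oda--Matsumoto. They recover $G_F$, for every perfect field, from two
step nilpotent quotients of the fundamental groups of arrangement
complements. Their result is stronger than ours in these respects. But
they remove Galois stable families of hyperplanes defined over $\Fbar$,
and they recover $\Fbar$ from the incidences among the boundary
components. In our setting $G_F$ fixes every boundary stratum, as it
does for the moduli spaces $M_{0,n}$, and no algebraic extension of $F$
appears in the data. Andr\'e \cite{andre} has described $p$-adic Galois
groups by means of tempered fundamental groups. Theorem \ref{main} uses
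no analytic structure.

Here is an outline of the proofs. Suppose that $E = F(\theta)$, where
$\theta^\ell \in F$. If $V$ is a vector space over $E$, then $\theta$
acts as an automorphism of order $\ell$ on the projective space of $V$
{\it regarded as a vector space over $F$}. The fixed locus is the
projective space of $V$ over $E$. We cannot expect an invariant
arrangement to be of fiber type, but the limit of all arrangements that
avoid a finite invariant set is both invariant and a $K(\pi,1)$. Smith
theory then recovers the fundamental groupoid of the fixed locus
(Sections \ref{fixed} and \ref{radical}). In Section \ref{curves} we
show, by induction on the degree, that a symmetry commutes with
polynomial maps as well as with linear ones, provided that enough
polynomials split. Theorem \ref{main} is deduced in Section
\ref{main_thm}.

For a non-solvable extension there is no automorphism of finite order to
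use. Instead we represent each point over $E = F(\theta)$ by a
polynomial curve of degree $<d$. Two such curves through the same point
are compared by a linking number in the universal covering, which turns
out to be invariant under symmetries (Sections \ref{min_degree} and
\ref{proof}).

Several of these ideas have antecedents. Torsion in orbifold fundamental
groups was used to locate special points by Lochak and Schneps
\cite{lochak-schneps}. The induction of Section \ref{curves} is modeled
on the reduction of functional equations of the dilogarithm to the five
term relation \cite{wojtkowiak}, and on the decomposition relations of
\cite{krs1}. Lemma \ref{belyi} is Belyi's \cite{belyi}; compare its use
by Anderson and Ihara \cite{anderson-ihara}. The linking number is the
Reidemeister trace of Nielsen coincidence theory. The positivity
argument of Lemma \ref{unique} is of the kind used by Mochizuki
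\cite{mochizuki}.
\medskip

\noindent{\sl Conventions.} All fields have characteristic zero.
Fundamental groups $\pi(X,x)$, groupoids $\Pi(X)$ and cohomology groups
are geometric. They are unchanged by extension of the algebraically
closed ground field, so we freely use topological facts about complex
varieties. This also defines $\res:\Sym(K)\to\Sym(F)$ when
$F \subseteq K$ and $\Fbar\subseteq\overline{K}$. Paths are composed
from right to left. We use the standard facts that, for a linear curve
with at least three punctures, the fundamental group has trivial center
and each inertia subgroup is its own normalizer.

\section{Arrangements of Fiber Type}

A {\it punctured line} over a smooth connected variety $B$ is the
complement $X$ in $B\times \A^1$ of the graphs of functions
$a_1,\dots,a_m$ whose differences are invertible. Over $\C$ it is a
fiber bundle with a continuous section, so the sequence
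$$
1 \to \pi(X_b) \to \pi(X) \to \pi(B) \to 1
$$
is exact.

Denote by $M_m$ the space of $m$-tuples of distinct points of $\A^1$,
modulo translation. It is a linear variety over $\Q$. The map
$M_{m+1} \to M_m$ which takes $(z_0,\dots,z_m)$ to $(z_1,\dots,z_m)$ is
a punctured line. When $m\ge 1$, $X$ is its pullback along
$(a_1,\dots,a_m)$. Consequently
\begin{equation}\label{pullback}
\Pi(X) = \Pi(B)\times_{\Pi(M_m)} \Pi(M_{m+1}).
\end{equation}

A linear variety $U$ is of {\it fiber type} if, in suitable affine
coordinates, the coordinate projections form a tower
$U = U_n \to \dots \to U_0 = \text{point}$ of punctured lines defined by
affine linear functions.

\begin{lemma}\label{fiber_type}
Suppose that $U$ is of fiber type.
\begin{enumerate}
\item[(a)] The universal profinite covering of $U$ has the mod $\ell$
cohomology of a point, for every prime $\ell$.
\item[(b)] The linear maps $U \to U_j \to M_{m_j+1}$ are jointly
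injective on each $\Pi(U;x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\C$, $U$ is a $K(\pi,1)$ whose fundamental group is an iterated
extension of finitely generated free groups. Such a group has the same
cohomology with finite coefficients as its profinite completion
\cite[I, \S2.6]{serre}. This gives (a). Part (b) follows from
(\ref{pullback}) by induction.
\end{proof}

The next result is a variant of \cite[Prop.~3.1]{hain} in which base
points are retained.

\begin{lemma}\label{refine}
Each finite subset $\Sigma$ of $U(F)$ is contained in an open subset of
$U$ which is a linear variety of fiber type.
\end{lemma}

\begin{proof}
We use induction on the dimension. Write $U = \P(V) - \bigcup H_i$.
Choose a rational point $o\notin\Sigma$ which lies on no $H_i$, and on
no hyperplane spanned by some $H_i\cap H_j$ and a point of $\Sigma$. Let
$p$ be the projection from $o$. The hyperplanes $p(H_i\cap H_j)$ avoid
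$p(\Sigma)$. So there is a linear variety $B$ of fiber type which
contains $p(\Sigma)$ and meets none of them. Then $U \cap p^{-1}(B)$ is
a punctured line over $B$.
\end{proof}

\section{Fixed Points}\label{fixed}

For a finite non-empty set $\Sigma$ of rational points of $\P(V)$,
denote by $\P(V)_\Sigma$ the inverse limit of all linear varieties in
$\P(V)$ that contain $\Sigma$. It is an affine scheme. Its fundamental
groupoid is the inverse limit of theirs, so symmetries act on its paths
between points of $\Sigma$.

\begin{proposition}\label{smith}
Suppose that $\alpha$ is a linear automorphism of $\P(V)$ of prime order
$\ell$ which preserves $\Sigma$. Set $X = \P(V)_\Sigma$.
\begin{enumerate}
\item[(a)] A path $q$ in $X$ between two fixed points satisfies
$\alpha(q) = q$ if and only if it is the image of a path in $X^\alpha$.
\item[(b)] Suppose that $X^\alpha$ is finite. If
$g \in \Pi(X;x,\alpha x)$ satisfies
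$\alpha^{\ell-1}(g)\cdots\alpha(g)g = 1$, then $g = \alpha(p)^{-1}p$ for
some path $p$ from $x$ to a point of $X^\alpha(\Fbar)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The points of the universal covering $\Xtilde$ based at $x$ are pairs
$(y,p)$ with $p \in \Pi(X;x,y)$. A path $g$ satisfying the equation in
(b) determines an action of $C = \Z/\ell$ on $\Xtilde$ by
$$
(y,p) \mapsto (\alpha y, \alpha(p)g).
$$
We claim that the fixed locus $\Xtilde^C$ is non-empty and connected.

The scheme $\Xtilde$ is an inverse limit of affine varieties $Z$ of
dimension $n = \dim \P(V)$ on which $C$ acts; take the characteristic
finite coverings of the invariant linear varieties containing $\Sigma$.
By the localization theorem \cite[Ch.~VII, \S1]{bredon}, the restriction
map $H^i_C(Z) \to H^i_C(Z^C)$ on mod $\ell$ equivariant cohomology is an
isomorphism when $i > 2n$. The same then holds for $\Xtilde$. By Lemmas
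\ref{fiber_type} and \ref{refine}, $\Xtilde$ is acyclic. So, when
$i>2n$,
$$
\Z/\ell \approx H^i_C(\Xtilde) \approx H^i_C(\Xtilde^C)
\approx \bigoplus_j H^j(\Xtilde^C).
$$
This proves the claim.

Non-emptiness is assertion (b). To prove (a), let $q$ be an invariant
path from $x$ to $y$, and take $g = 1$. The points $(x,1)$ and $(y,q)$
are joined by a path in $\Xtilde^C$. Its image in $X$ is $q$, since
$\Xtilde$ is simply connected. The converse is clear.
\end{proof}

\section{Radical Extensions}\label{radical}

\begin{proposition}\label{kummer}
Suppose that $F$ contains the $\ell$th roots of unity and that
$E \subset \Fbar$ is a cyclic extension of prime degree $\ell$. Then
$\Sym(F) = G_F\cdot\res\Sym(E)$.
\end{proposition}

Write $E = F(\theta)$ with $\theta^\ell \in F$. Let $V$ be a vector
space over $E$, and $\Sigma$ a finite non-empty set of non-zero vectors.
Set
$$
Y(V,\Sigma) = \P_E(V)_\Sigma, \qquad
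X(V,\Sigma) = \P_F(V)_{\{\theta^j v\,:\, v\in \Sigma\}},
$$
where the subscript on $\P$ indicates the ground field. Multiplication
by $\theta$ induces an automorphism $\alpha$ of $X = X(V,\Sigma)$ of
order $\ell$.

The eigenspaces of $\theta$ in $V\otimes_F\Fbar$ are the spaces
$V_\iota = V\otimes_{E,\iota}\Fbar$, one for each $F$-embedding
$\iota : E \to \Fbar$. Every $F$-linear form on $V$ is $\tr\circ\lambda$
for a unique $E$-linear form $\lambda$, and it restricts to
$\lambda^\iota$ on $V_\iota$. If $\lambda$ vanishes at no $v\in\Sigma$,
then, for general $c\in E$, the form $\tr\circ c\lambda$ vanishes at no
$\theta^jv$. The converse is obvious. It follows that
$$
X^\alpha_{\Fbar} = \coprod_\iota Y(V,\Sigma)^\iota.
$$
We identify $Y = Y(V,\Sigma)$ with the component indexed by the
inclusion $\iota_0$. Each $v \in \Sigma$ determines a rational point
$[v]$ of $X$ and a point $v_\iota$ of each $Y^\iota$.

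\begin{lemma}\label{extend}
Suppose that $U$ is a linear variety over $F$. Each $E$-linear map
$f : Y \to U_E$ extends to an $F$-linear map $\tilde{f} : X \to U$. If
$v\in\Sigma$ and $f(v) \in U(F)$, then $\tilde{f}$ is constant on
$X\cap\P_F(Ev)$.
\end{lemma}

\begin{proof}
If $f$ is induced by $\phi : V \to V'\otimes_F E$, let $\tilde{f}$ be
induced by $(1\otimes\tr)\circ c\phi$, where $c\in E$ is general.
\end{proof}

Apply this to the maps to the $M_m$ which are provided, over $E$, by
Lemmas \ref{fiber_type} and \ref{refine}. We see that $\Pi(Y)\to\Pi(X)$
is injective. By Proposition \ref{smith}, {\it the paths in $Y$ are
precisely the $\alpha$-invariant paths in $X$ between points of $Y$}.

\begin{proof}[Proof of Proposition \ref{kummer}]
Let $\sigma\in\Sym(F)$. First consider $X_1 = X(E,\{1\})$, whose fixed
locus consists of the $\ell$ points $1_\iota$. By Proposition
\ref{smith}, the map $\partial p = \alpha(p)^{-1}p$ is a bijection
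$$
\coprod_\iota \Pi(X_1;[1],1_\iota) \to
\left\{g \in \Pi(X_1;[1],[\theta]) :
\alpha^{\ell-1}(g)\cdots\alpha(g)g = 1\right\}.
$$
It is injective because $\partial p = \partial p'$ implies that
$p'p^{-1}$ is invariant. Since $\sigma$ commutes with $\alpha$, it acts
on the right hand side, and therefore on the left. This action satisfies
$\sigma(ph) = \sigma(p)\sigma(h)$ for loops $h$ at $[1]$, so it permutes
the $\iota$. For elements of $G_F$ it is the usual action, which is
transitive on the $\iota$. After multiplying $\sigma$ by an element of
$G_F$, we may assume that it fixes $\iota_0$.

Fix $p \in \Pi(X_1;[1],1_{\iota_0})$. For $v\in\Sigma$, let $p_v$ and
$p_v'$ be the images of $p$ and $\sigma(p)$ under the map $X_1 \to X$
given by $e\mapsto ev$. For a path $q$ in $X$ from $v_{\iota_0}$ to
$w_{\iota_0}$, define
$$
\tau(q) = p_w'\,\sigma(p_w^{-1}q\,p_v)\,p_v'^{-1}.
$$
This commutes with composition, and with $E$-linear maps
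$(V,\Sigma)\to(V',\Sigma')$. If $g_v$ is the image of $\partial p$, then
$\alpha(p_v) = p_vg_v^{-1}$ and $\alpha(p_v') = p_v'\sigma(g_v)^{-1}$.
It follows that $\tau$ commutes with $\alpha$, and therefore acts on the
paths in $Y$. The action does not depend on the vectors chosen to
represent the end points. Indeed, if $w \in Ev$, then the constant path
from $v_{\iota_0}$ to $w_{\iota_0}$ comes from the point
$Y(Ev,\{v,w\})$, and so is fixed by $\tau$.

Now suppose that $W\subset\P_E(V)$ is a linear variety which contains
$\Sigma$. We claim that the kernel of the surjection
$\pi(Y(V,\Sigma)) \to \pi(W)$ is topologically generated by the kernels
of the maps
$$
\pi(Y(V,\Sigma)) \to \pi(Y(V,\Sigma')),\qquad
\Sigma\subseteq\Sigma'\subset W(E).
$$
A finite covering of $Y(V,\Sigma)$ is defined over the complement of
finitely many hyperplanes in $W$. Each of them contains a point of
$W(E)$. So a covering which extends over every $Y(V,\Sigma')$ is
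unramified along all of them, and extends over $W$ by purity. This
proves the claim. Hence $\tau$ descends to $\Pi(W)$, and defines an
element of $\Sym(E)$.

Finally, suppose that $W = U_E$ and that $v$ and $w$ represent points of
$U(F)$. Apply Lemma \ref{extend} to the inclusion $f : Y\to U_E$. Since
$\tilde{f}$ contracts $p_v$, $p_v'$, $p_w$ and $p_w'$, we have
$$
f(\tau q) = \tilde{f}\sigma(p_w^{-1}q\,p_v)
= \sigma\tilde{f}(p_w^{-1}q\,p_v) = \sigma(fq).
$$
That is, $\res\tau = \sigma$.
\end{proof}

\begin{corollary}\label{solvable}
If $L$ is a prosolvable Galois extension of $F$ which contains all roots
of unity, then $\Sym(F) = G_F\cdot\res\Sym(L)$.
\end{corollary}

\begin{proof}
Fix $\sigma\in\Sym(F)$. Consider the fields $K$ between $F$ and $L$ for
which the compact set $\{\tau\in\Sym(K) : \res\tau\in G_F\sigma\}$ is
non-empty. Since $\Sym$ takes increasing unions to inverse limits, there
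is a maximal such $K$. If $K\neq L$, let $\ell$ be the least prime for
which $K$ has a cyclic extension of degree $\ell$ in $L$. The degree of
$K(\mu_\ell)$ over $K$ divides $\ell-1$, so $\mu_\ell\subset K$.
Proposition \ref{kummer} now contradicts the maximality of $K$.
\end{proof}

\section{Polynomial Curves}\label{curves}

Fix $\sigma\in\Sym(F)$ and a subfield $k$ of $F$. In this section, $T$
denotes the complement in $\A^1$ of a finite subset of $k$, and $U$ a
linear variety over $k$.

\begin{definition}
A morphism $c : T\to U$ is {\it compatible} if there is a finite subset
$S$ of $k$ such that $\sigma(c\gamma) = c(\sigma\gamma)$ for all paths
$\gamma$ between points of $T(F)-S$. We shall call such points {\it
good}.
\end{definition}

Compatibility is unaffected by shrinking $T$, and is preserved by
composition with linear maps.

\begin{proposition}\label{poly}
Suppose that every polynomial over $k$ of degree $<d$ splits over $k$.
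\begin{enumerate}
\item[(a)] Every morphism $c = [c_0:\dots:c_n] : T \to U$, where the
$c_i\in k[t]$ have degree $<d$, is compatible.
\item[(b)] If $f_1,\dots,f_m$ are distinct monic polynomials of degree
$d$ which split over $k$, then $(0,f_1,\dots,f_m) : T \to M_{m+1}$ is
compatible.
\end{enumerate}
\end{proposition}

\begin{proof}
The proof is by induction on $d$. When $d=1$, the maps are linear.
Suppose that $d>1$.

We first prove (a). Let $\nu(t) = (t,\dots,t^{d-1})$, and regard each
polynomial $f$ of degree $<d$ as an affine function $\hat{f}$ on
$\A^{d-1}$. Then $c$ is the composite of $\nu$ with a linear map defined
on
\begin{equation}\label{universal}
U_\F = \{x \in \A^{d-1} : \hat{f}(x)\neq 0 \text{ for all } f\in\F\},
\end{equation}
where $\F$ is a finite set of non-constant monic polynomials. Enlarge
$\F$ until the difference of any two members of the same degree is
either constant or proportional to a member. Then $U_\F$ is of fiber
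type. Up to sign, the maps of Lemma \ref{fiber_type}(b) are
\begin{equation}\label{levels}
x \mapsto \bigl(0,\ \hat{f}(x)\bigr)_{f\in\F,\ \deg f = j},
\qquad 1\le j<d.
\end{equation}
Their composites with $\nu$ are compatible, by (b) in degree $j$. So
$\nu$ is compatible.

We now prove (b). Write $f_i = (t-b_i)g_i$ with $b_i\in k$. Set $n=m+1$
and add to the list one more split monic polynomial $f_n = (t-b_n)g_n$
of degree $d$, where $b_n$ differs from the other $b_i$. Consider the
family of lines
$$
\mu(t,\lambda) =
\bigl(0,\ f_1(t)-\lambda(t-b_1),\ \dots,\ f_n(t)-\lambda(t-b_n)\bigr).
$$
For general $t$, two of these coordinates are equal precisely when
$\lambda$ is the value at $t$ of one of the polynomials
$$
g_i \qquad\text{or}\qquad g_{ij} = \frac{f_i-f_j}{b_j-b_i}
\quad (b_i\neq b_j).
$$
Denote the set of these polynomials by $\calG$. They are non-zero and
have degree $<d$. The equation $g_n = g_{nj}$ is equivalent to
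$g_n = g_j$. We can therefore choose $g_n$ to be different from the
other $g_i$ and from all the $g_{ij}$.

Shrink $T$ so that the differences of the elements of $\calG\cup\{0\}$
are invertible, as are those of $0,f_1,\dots,f_n$. Let $Z\to T$ be the
line punctured along $\calG$. Then $\mu : Z\to M_{n+1}$ is a morphism,
and it is linear on each fiber. Let $c$ be its restriction to the
section $\lambda=0$.

A path $\gamma$ in $T$ from $t$ to $t'$ defines, by transport along this
section, an isomorphism $w\mapsto w^\gamma$ from $\pi(Z_t,0)$ to
$\pi(Z_{t'},0)$. Apply (a) to the map $(0,\calG)$, and use
(\ref{pullback}). We find that, when $t$ and $t'$ are good,
\begin{equation}\label{transport}
\sigma(w^\gamma) = (\sigma w)^{\sigma\gamma}.
\end{equation}
Now apply $\sigma$ to the identity
$\mu(w^\gamma) = c(\gamma)\mu(w)c(\gamma)^{-1}$. Since $\mu$ commutes
with $\sigma$ on both fibers, it follows that
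$$
\delta = c(\sigma\gamma)^{-1}\sigma(c\gamma)
$$
centralizes $\mu(\pi(Z_t,0))$.

The map $(f_1,\dots,f_n) : T \to M_n$ is compatible by (a), as the
$f_i-f_1$ have degree $<d$. So $\delta$ lies in the fundamental group
$\Phi$ of the fiber of $M_{n+1}\to M_n$. By the choice of $g_n$, a loop
around $\lambda = g_n(t)$ is carried by $\mu$ to a meridian of the
hyperplane $z_0=z_n$. This generates an inertia subgroup of $\Phi$ at
the $n$th puncture, and $\delta$ must lie in that subgroup. Thus
$\delta$ becomes trivial when the $n$th point is forgotten.
\end{proof}

\section{The Main Theorem}\label{main_thm}

\begin{lemma}[Belyi]\label{belyi}
For each non-constant polynomial $P$ over a field $K$, there is a
non-constant $f\in K[x]$ whose values at its critical points, and at the
roots of $P$, all lie in $K$.
\end{lemma}

\begin{proof}
Set $P_1 = P$, and let $P_{j+1}(x) = \prod (x - P_j(z))$, the product
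being over the roots $z$ of $P_j'$, counted with multiplicity. The
degrees decrease by one. Take $f = P_r\circ\dots\circ P_1$, where $P_r$
is linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The second assertion is a case of Corollary \ref{solvable}. Suppose that
$g\in G_F$ is trivial in $\Sym(F)$, and that $\theta\in\Fbar$. By the
lemma, there are $f\in F[x]$ and a finite set $S\subset F$ containing
$f(\theta)$ such that $f : \A^1-f^{-1}(S)\to\A^1-S$ is a covering. The
induced map on fundamental groups, taken at a rational base point, is
injective and equivariant. So $g$ acts trivially on
$H_1(\A^1-f^{-1}(S))$, and therefore fixes $\theta$.
\end{proof}

\begin{proposition}\label{closed}
If $k$ is algebraically closed, then $\Sym(k)$ is trivial.
\end{proposition}

\begin{proof}
Let $\sigma\in\Sym(k)$. By Proposition \ref{poly}, every morphism from a
linear curve to a linear variety is compatible. Our first task is to
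show that all points are good.

It suffices to treat the maps $\nu(t) = (t,\dots,t^e)$ and, after a
translation, the point $t=0$. For each linear variety $U\subset\P^e$
containing the origin, choose a path $\gamma$ in $\nu^{-1}(U)$ from $0$
to a good point, and set
$$
\kappa_U = \nu(\sigma\gamma)^{-1}\sigma(\nu\gamma) \in \pi(U,0).
$$
This is independent of $\gamma$, so the $\kappa_U$ define a loop
$\kappa$ in $\P^e_{\{0\}}$. Let $\zeta$ be a root of unity of prime
order $\ell>e$, and let $\alpha$ be the diagonal map
$(\zeta,\dots,\zeta^e)$. Since $\alpha\nu(t) = \nu(\zeta t)$, we have
$\alpha(\kappa)=\kappa$. The origin is an isolated fixed point of
$\alpha$, so $\kappa = 1$ by Proposition \ref{smith}. Thus $\sigma$
commutes with every morphism from a linear curve to a linear variety.

Next, let $\gamma$ be a path in $\G_m$. Lifting it along the $n$th power
map, we see that $\gamma^{-1}\sigma(\gamma)$ is divisible by every $n$,
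and so is trivial. It follows that $\sigma$ acts trivially on $H_1$ of
every linear curve.

Now let $\gamma$ be a path from $t$ to $t'$ in a linear curve $T$, and
let $T'\to T$ be a covering of degree $n$. We shall show that $\gamma$
and $\sigma\gamma$ induce the same bijection of its fibers. Apply Lemma
\ref{belyi} to the generic monic polynomial of degree $n$. Over a dense
open subset $B$ of the space of such polynomials, we obtain a punctured
line $Y\to B$ and a covering $f : X \to Y$. Here $X$ is the complement
in $B\times\A^1$ of a divisor which is finite and \'etale over $B$ and
contains the $n$ distinct roots.

Choose a function on $T'$ whose characteristic polynomials at $t$ and
$t'$ lie in $B$. Shrink $T$, keeping $t$ and $t'$, so that it maps to
$B$ and so that the pullback of $X$ has a section. Lift $\gamma$ to the
smaller curve. By the first step, (\ref{transport}) holds for transport
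in $Y$ along the image of this section. It then holds in $X$ as well,
because $f_t$ and $f_{t'}$ commute with $\sigma$ and are injective on
fundamental groups. So $\gamma$ and $\sigma\gamma$ induce the same map
$H_1(X_t)\to H_1(X_{t'})$, and hence the same bijection of punctures.
The fibers of $T'$ are among these punctures.

We have shown that $\sigma$ is trivial on linear curves. This completes
the proof, since any two points of a linear variety $U$ lie on a line,
and the loops in a general line through $x$ generate $\pi(U,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only surjectivity remains to be proved. When $F=k$, it follows from
Corollary \ref{solvable}, with $L=\kbar$, and Proposition \ref{closed}.

Suppose that $F = k(u)$. By Corollary \ref{solvable}, with
$L = \kbar(u)$, we may assume that $k$ is algebraically closed. Let
$\sigma\in\Sym(F)$. By Proposition \ref{closed}, it fixes all paths
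between $k$-points of linear varieties defined over $k$.

For each linear curve $T\subset\A^1$ over $k$, choose a path $\gamma$
from the point $u\in T(F)$ to a $k$-point. The loop
$\gamma^{-1}\sigma(\gamma)$ does not depend on $\gamma$. These loops
define an element of
$$
\varprojlim_T \pi(T,u) = G_F.
$$
When $\sigma$ is the image of $g\in G_F$, this element is $g^{-1}$. So,
after multiplying $\sigma$ by an element of $G_F$, we may assume that it
fixes all such $\gamma$.

Each point of $M_m(F)$ is $c(u)$ for some morphism $c : T \to M_m$
defined over $k$. This morphism is compatible, and $u$ is good because
$u\notin k$. So $\sigma$ fixes a path from $c(u)$ to a $k$-point. It is
therefore trivial on every $\Pi(M_m)$. By Lemmas \ref{fiber_type} and
\ref{refine}, it is trivial.
\end{proof}

\section{Extensions of Minimal Degree}\label{min_degree}

In this section and the next we assume the hypotheses of Theorem
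\ref{minimal}, with $d \ge 2$, and use Section \ref{curves} with $k=F$.
Write $E = F(\theta)$, and let $P$ be the minimal polynomial of
$\theta$. All polynomials of degree $<d$ split over $F$, and so do the
polynomials $P-P(b)$ with $b\in F$.

Our first task is to define $\sigma$ on paths which end at $\theta$. Let
$S$ be a finite subset of $P(F)$ containing the critical values of $P$.
Then
\begin{equation}\label{cover}
P : T = \A^1-P^{-1}(S) \to \A^1-S
\end{equation}
is a covering of linear curves, and $0\notin S$. These $T$ are cofinal
among the linear curves in $\A^1$. The covering is compatible, by
Proposition \ref{poly}(b) applied to the $P-y$ with $y\in S$.

If $\beta$ is a path in $T$ from a good point $t$ to a root of $P$,
define $\sigma\beta$ to be the lift of $\sigma(P\beta)$ which begins at
$t$. This commutes with shrinking $T$. It satisfies
$\sigma(\beta\gamma) = \sigma(\beta)\sigma(\gamma)$ for paths $\gamma$
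between good points, so $\sigma$ permutes the roots of $P$. After
multiplying by an element of $G_F$, we may assume that $\sigma$ fixes
$\theta$.

The key point is the following result. Its proof is given in Section
\ref{proof}.

\begin{proposition}\label{nielsen}
Suppose that $f_1,\dots,f_m$ are distinct split monic polynomials of
degree $d$. Consider the two curves
$$
c_0 = (0,f_1,\dots,f_m), \qquad c_1 = (P,f_1,\dots,f_m)
$$
in $M_{m+1}$, which agree at $\theta$. For all but finitely many
$t\in F$, and each path $\beta$ from $t$ to $\theta$,
$$
\sigma\bigl(c_1(\beta)^{-1}c_0(\beta)\bigr)
= c_1(\sigma\beta)^{-1}c_0(\sigma\beta).
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{minimal}]
Suppose that $U\subset\P(V)$ is linear over $F$ and that $x\in U(E)$.
Write $x = [v(\theta)]$, where $v\in V[t]$ has degree $<d$. The curve
$v : T\to U$ is compatible. So there is a unique way to extend $\sigma$
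to the base point $x$ such that $\sigma(v\beta) = v(\sigma\beta)$ for
paths $\beta$ from good points to $\theta$. It suffices to show that
this extension does not depend on $v$. For it then commutes with linear
maps, and it agrees with $\sigma$ when $x$ is rational, as one sees by
taking $v$ constant.

The group $E^\ast$ is generated by $F^\ast$ and the elements $\theta-b$.
So we need only prove that
\begin{equation}\label{consistent}
\sigma\bigl(v'(\beta)^{-1}v(\beta)\bigr)
= v'(\sigma\beta)^{-1}v(\sigma\beta)
\end{equation}
when $v'(\theta) = (\theta-b)v(\theta)$. Every such pair is the image
under a linear map of the following one. The space $V$ is dual to the
space of polynomials $g$ of degree $<d$, and
$$
v(t) : g \mapsto g(t), \qquad
v'(t) : g\mapsto (t-b)g(t) - a(g)P(t),
$$
where $a(g)$ is the coefficient of $t^{d-1}$ in $g$.

We may take $U$ to be a variety (\ref{universal}) of fiber type, and
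check (\ref{consistent}) after applying each of the maps (\ref{levels}).
On a smaller linear variety, the $j$th of these factors linearly through
a map
$$
\psi : x \mapsto (0,x(g_1),\dots,x(g_m)) \in M_{m+1}/\G_m,
$$
where the $g_i$ are distinct monic polynomials of degree $d-1$. To see
this, take $t^{d-1}$ and $t^{d-1}+1$. For each $f\in\F$ of degree $j$,
take also $f$ if $j=d-1$, and $t^{d-1}+f$ otherwise.

Set $f_i = (t-b)g_i$. Modulo translations and dilations,
$$
\psi v = (0,f_1,\dots,f_m), \qquad
\psi v' = (0,f_1-P,\dots,f_m-P) = (P,f_1,\dots,f_m).
$$
So (\ref{consistent}) follows from Proposition \ref{nielsen}.
\end{proof}

\section{Proof of Proposition \ref{nielsen}}\label{proof}

We need two lemmas about inertia subgroups. If $y$ and $p$ are distinct
rational points of a linear curve $Y$ with at least three punctures,
then each inertia subgroup at $p$ in $\pi(Y-\{p\},y)$ determines a path
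in $\Pi(Y;y,p)$, the one along which $p$ is approached.

\begin{lemma}\label{meridian}
This map from inertia subgroups to paths commutes with $\sigma$.
\end{lemma}

\begin{proof}
Two inertia subgroups determine the same path precisely when they are
conjugate under the kernel of $\pi(Y-\{p\})\to\pi(Y)$. So $\sigma$
induces a bijection $\sigma'$ of $\Pi(Y;y,p)$.

The complement of the diagonal in $Y\times Y$ is a linear variety which
fibers over $Y$ with fiber $Y-\{p\}$. A loop in it with image
$(\gamma_1,\gamma_2)$ in $\pi(Y,p)\times\pi(Y,y)$ conjugates an inertia
subgroup with path $\omega$ to one with path
$\gamma_1\omega\gamma_2^{-1}$. Therefore
$$
\sigma'(\gamma_1\omega\gamma_2^{-1}) =
\sigma(\gamma_1)\sigma'(\omega)\sigma(\gamma_2)^{-1}.
$$
It follows that $\sigma'(\omega)\sigma(\omega)^{-1}$ is independent of
$\omega$ and central. So it is trivial.
\end{proof}

\begin{lemma}\label{unique}
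Let $Y$ be a sphere with at least three punctures, and $s\in Y$. Let
$\phi$ be a product of positive powers of the Dehn twists about disjoint
circles in $Y-\{s\}$. Suppose that one of the circles bounds a disk $D$
which contains $s$, exactly one puncture $q$, and no other circle. Then
$\phi$ preserves exactly one inertia subgroup at $q$ in the profinite
group $\pi(Y,s)$.
\end{lemma}

\begin{proof}
The subgroup $J$ defined by an arc $\rho$ from $s$ to $q$ in $D$ is
preserved. Suppose that $g^{-1}Jg$ is also preserved, where $g\notin J$.
Then $\phi(g)\in Jg$. Choose a characteristic finite covering
$(Z,\tilde{s})$ of $(Y,s)$ in which the lifts of $\rho$ and $\rho g$ end
at different punctures $q_0$ and $q_1$. A power of $\phi$ lifts to a
product $\prod\tau_c^{n_c}$ of twists, with all $n_c>0$, about the
components $c$ of the inverse images of the circles.

This product fixes the class of the lift of $\rho g$ in
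$H_1(Z\cup\{q_1\},\{\tilde{s},q_1\};\Zhat)$. So it also fixes an
integral class $h$ with non-zero boundary. By the Picard--Lefschetz
formula,
$$
\sum_c n_c\,(h\cdot c)\,c = 0 \quad\text{in } H_1(Z\cup\{q_1\}).
$$
This cycle is thus the boundary of a chain $\sum u(v)Z_v$, where the
$Z_v$ are the pieces into which the circles cut $Z\cup\{q_1\}$. We have
$u(v) = 0$ whenever $Z_v$ has a puncture.

Regard $u$ as a function on the dual graph, and give the edge $c$
resistance $n_c$. The corresponding current is $h\cdot c$. After
changing the sign of $h$ if necessary, its only source is the piece
$v_0$ containing $\tilde{s}$, and its only sink is the piece containing
$q_1$. The piece $v_0$ is a disk punctured at $q_0$, so it meets only
one edge, and $u(v_0)=0$. By the maximum principle, $u(v)<0$ for all
$v\neq v_0$. This is impossible, as $Z$ has punctures which do not lie
over $q$.
\end{proof}

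\begin{proof}[Proof of Proposition \ref{nielsen}]
For a path $\beta$ from $t$ to any root of $P$, set
$\omega_\beta = c_1(\beta)^{-1}c_0(\beta)$. It suffices to prove, for
all lists $f_1,\dots,f_m$ with $m\ge 2$, that
\begin{equation}\label{weak}
\sigma(\omega_\beta) = \omega_{\beta'}
\text{ for some path $\beta'$ from $t$ to a root of $P$.}
\end{equation}
Indeed, choose a covering (\ref{cover}) on whose source $T_0$ the given
curves are defined. Add the $P-y$, $y\in S$, to the list and apply
(\ref{weak}) on a smaller curve. If we keep only the $P-y$ in the list,
then $c_1$ is constant and $\omega_\beta$ becomes $P\beta$. So
$P\beta' = \sigma(P\beta)$, which says that $\beta'=\sigma\beta$ in
$T_0$. Keeping only the original $f_i$ then gives the proposition.

We now prove (\ref{weak}). Let $X\to T$ be the line punctured along the
$f_i$. It has the sections $s_0=0$ and $s_1=P$, which meet transversally
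over the roots $\theta_1,\dots,\theta_d$ of $P$. Let $X^\circ$ be the
complement of $s_1$ in $X$. Set
$$
\Delta = \pi(T,t),\quad \Gamma = \pi(X,s_0(t)),\quad
\Gamma^\circ = \pi(X^\circ,s_0(t)),\quad
\Omega = \Pi(X_t;s_0(t),s_1(t)).
$$
By (\ref{pullback}) and Proposition \ref{poly}, $\sigma$ acts on all of
these when $t$ is good, and it commutes with the sections
$s_0,s_1 : T\to X$. We do not assert that it commutes with $s_0$ as a
map to $X^\circ$.

The group $\Delta$ acts on $\Omega$ by
$\omega\mapsto s_1(\gamma)\,\omega\,s_0(\gamma)^{-1}$. The paths
$\omega_\beta = s_1(\beta)^{-1}s_0(\beta)$, where $\beta$ ends at
$\theta_j$, form one orbit $[\theta_j]$. We have to show that $\sigma$
preserves the set of these orbits.

Let $K$ be the kernel of $\Gamma^\circ\to\Gamma$. Its abelianization is
the free profinite module $\Zhat[[\Omega]]$ on the meridians of
$s_1(t)$. Let $\Lambda\subset\Gamma^\circ$ be the inverse image of
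$s_0(\Delta)$. Pushing out along the map from $K$ to its coinvariants
$A = \Zhat[[\Omega/\Delta]]$, we obtain from $\Lambda$ a central
extension
$$
0 \to A \to \widetilde{\Delta} \to \Delta \to 1
$$
on which $\sigma$ acts. By Lemma \ref{meridian}, its action on $A$ is
$[\omega]\mapsto\chi_1[\sigma\omega]$, for some
$\chi_1\in\Zhat^\ast$. Since $\Delta$ is free, $A$ injects into the
abelianization of $\widetilde{\Delta}$.

The section $s_0$ maps $T-\{\theta_1,\dots,\theta_d\}$ to $X^\circ$. It
takes a meridian of $\theta_j$ to $[\theta_j]\in A$. For each puncture
$b$ of $T$, including $\infty$, let $i_b\in\Lambda$ be the image of a
meridian of $b$. In the abelianization of $\widetilde{\Delta}$ we have
\begin{equation}\label{residue}
\sum_b i_b + \sum_j [\theta_j] = 0.
\end{equation}
Since $\sigma$ preserves inertia, it acts on $H_1(T)$ by a scalar
$\chi\in\Zhat^\ast$. We claim that {\it $\sigma(i_b)$ is conjugate to
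$i_b^\chi$ in $\Lambda$}. Granted this, (\ref{residue}) gives
$$
\chi_1\sum_j \sigma[\theta_j] = \chi\sum_j[\theta_j],
$$
where $\sigma[\theta_j]$ denotes the image of the orbit $[\theta_j]$.
Assertion (\ref{weak}) follows by comparing supports.

It remains to prove the claim. If it holds for a longer list of
polynomials, on a smaller curve $T$, then it holds for the given list.
So, when $b$ is finite, we may assume that $q = (t-b)^d$ is one of the
$f_i$. Only finitely many lists occur in this way, and we take a base
point which is good for all of them. When $b=\infty$, let $q$ be the
puncture at infinity of the fibers.

In both cases, near $b$, there is a circle in the fiber which separates
$s_0$ and $q$ from $s_1$ and from all the other punctures. For finite
$b$, this is because $P$ and the other $f_i$ vanish to order $<d$ at
$b$. For $b=\infty$, it is because $P$ and the $f_i$ are all
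$t^d+O(t^{d-1})$. The local monodromy of a degenerating family of
pointed lines is a product of positive powers of the twists about its
vanishing cycles, and this circle is one of them. So $i_b$ normalizes an
inertia subgroup at $q$ in $\pi(X_t^\circ)$. By Lemma \ref{unique}, its
image in $\Gamma$ normalizes only one inertia subgroup at $q$ in
$\pi(X_t)$.

Since $\sigma$ preserves inertia in $\Delta$ and commutes with
$s_0 : \Delta\to\Gamma$, there is a $\Lambda$-conjugate $i$ of
$i_b^\chi$ which has the same image in $\Gamma$ as $\sigma(i_b)$. Each
of $i$ and $\sigma(i_b)$ normalizes an inertia subgroup at $q$ in
$\pi(X_t^\circ)$. These two subgroups have the same image in $\pi(X_t)$,
so they are conjugate under $K$. After conjugating $i$ by an element of
$K$, we may assume that they are the same subgroup $J$. Then
$i^{-1}\sigma(i_b)$ lies in $K$ and normalizes $J$. It therefore lies in
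$K\cap J$, which is trivial.
\end{proof}

\section{Symmetries over Number Fields}\label{conclusion}

Every linear curve other than $\A^1$ is a fiber of some
$M_{m+1}\to M_m$, and any two fibers are identified by transport along a
path. So a symmetry preserves inertia if and only if its restriction to
$\Q$ does. Theorems \ref{general} and \ref{minimal} can thus be
combined. Up to the Galois action, a symmetry over a number field which
preserves inertia extends to the maximal solvable extension, and then to
the base points in any one quintic extension of that field.

Theorem \ref{minimal} supplies base points over $E$, but only on
varieties defined over $F$. We do not know whether the extended symmetry
commutes with maps from lines defined over $E$. If it always came from
an element of $\Sym(E)$, one could adjoin extensions of minimal degree
indefinitely. The proof of Corollary \ref{solvable}, together with
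Proposition \ref{closed}, would then identify $G_F$ with the group of
inertia preserving symmetries for every field of characteristic zero,
including $\Q$.

\end{document}
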